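\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\Im}{\mathrm{Im} \, }
\renewcommand{\Re}{\mathrm{Re} \, }
\def\e{\varepsilon}

\begin{document}
\title[A Short Proof of Lower Bounds on Wavepacket Spreading]{A Short Proof of the
Damanik--Tcheremchantsev Lower Bounds on Wavepacket Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the quantum dynamical lower bounds of Damanik
and Tcheremchantsev for discrete one-dimensional Schr\"odinger operators whose solutions
obey a power-law upper bound and a scaling law. The proof rests on two elementary lemmas
and treats the half-line and the whole line together. As a by-product, some of the
exponents improve.
\end{abstract}

\maketitle

\section{Introduction}

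Let $H$ be the discrete Schr\"odinger operator
\begin{equation}\label{oper}
[H\psi](n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n)
\end{equation}
with a real potential $V$. It acts either in $\ell^2(\Z)$ or, with the boundary condition
$\psi(0)=0$, in $\ell^2(\Z_+)$, where $\Z_+=\{1,2,\ldots\}$.

We are interested in how fast the state $\delta_1$ spreads. Its time-averaged
distribution is
$$
a(n,T)=\frac2T\int_0^\infty e^{-2t/T}\,|\langle e^{-itH}\delta_1,\delta_n\rangle|^2\,dt .
$$
For $p>0$, the moments and their lower growth exponents are
$$
M_p(T)=\sum_n|n|^p a(n,T),\qquad
\beta^-(p)=\liminf_{T\to\infty}\frac{\log M_p(T)}{\log T}.
$$

Lower bounds for $\beta^-(p)$ usually start from estimates for the solutions
$(u(n))_{n\ge0}$ of
\begin{equation}\label{eve}
u(n+1)+u(n-1)+V(n)u(n)=Eu(n),\quad n\ge1.
\end{equation}
One route leads through the continuity of the spectral measure \cite{DKL,JL1,JL2} and the
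bounds of Guarneri and Last \cite{G,L}. Another goes directly from transfer matrices to
the dynamics \cite{DST,DT1,GKT}. Damanik and Tcheremchantsev \cite{DT2} obtained stronger
bounds for solutions that obey a scaling law, and applied them to the Fibonacci
Hamiltonian and other Sturmian models. The purpose of this paper is to give a simpler
proof of their general results, Theorems~1--3 of \cite{DT2}. Beyond the spectral theorem
and Plancherel's theorem, it uses only elementary inequalities.

We first recall the hypotheses. Call a solution normalized if $|u(0)|^2+|u(1)|^2=1$, and
for $L>0$ put
$$
\|u\|_L^2=\sum_{n=1}^{[L]}|u(n)|^2+(L-[L])|u([L]+1)|^2
=\int_0^L|u(\lceil x\rceil)|^2\,dx .
$$
Let $A\subseteq\R$ be non-empty. We suppose that there are constants $C,\alpha>0$,
$0<k,\gamma<1$, and $L_0$ such that all normalized real solutions of \eqref{eve} with
$E\in A$ obey
\begin{itemize}
\item[(a)] $\|u\|_L^2\le CL^{2\alpha+1}$ for $L\ge1$,
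\item[(b)] $\|u\|_L^2\ge(1+\gamma)\|u\|_{kL}^2$ for $L\ge L_0$.
\end{itemize}
We may take $L_0\ge2$. There are then constants $D,\kappa>0$ such that these solutions
also obey\footnote{By (a), $|E-V(1)|$ is bounded on $A$. Since
$u(0)=(E-V(1))u(1)-u(2)$, the norm $\|u\|_2$ is bounded away from zero. Iterating (b)
now gives (c) with $\kappa=\log(1+\gamma)/(2\log k^{-1})$. In \cite{DT2}, (c) is stated
for $L\ge1$; we ask for less, since $\|u\|_1$ may vanish.}
\begin{itemize}
\item[(c)] $\|u\|_L\ge DL^\kappa$ for $L\ge L_0$.
\end{itemize}
Below, $D$ and $\kappa$ are any constants for which (c) holds. All three conditions pass
to normalized complex solutions with $E\in A$, because they are homogeneous and
$\|u\|_L^2=\|\Re u\|_L^2+\|\Im u\|_L^2$.

Let $\mu$ be the spectral measure of $\delta_1$ and let
$F(z)=\langle(H-z)^{-1}\delta_1,\delta_1\rangle$ be its Borel transform. Throughout,
$\e=1/T$, the $\nu$-neighborhood of a set $\Delta\subseteq\R$ is denoted by $\Delta_\nu$,
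and
$$
I(\Delta,\e)=\e\int_\Delta(\Im F(E+i\e))^2\,dE .
$$
The symbol $\gtrsim$ denotes an inequality up to a positive factor independent of $T$.
Sets whose $\mu$-measure is taken are assumed to be Borel.

\begin{theorem}\label{hp}
Let $H$ act in $\ell^2(\Z)$ or $\ell^2(\Z_+)$, and let {\rm (a)} and {\rm (b)} hold on
$A$. Then, for $T\ge T_0=24\,CL_0^{2\alpha+1}/\sqrt\gamma$,
\begin{align}
M_p(T)&\gtrsim T^{\frac{2(p+2\kappa)}{2\alpha+1+2\kappa}}\,I(A_{2\e},\e)
&&\text{if }0<p\le2\alpha+1,\label{small}\\
M_p(T)&\gtrsim T^{1+\frac{p}{2\alpha+1}}\,I(A_{2\e},\e)
&&\text{if }p>2\alpha+1.\label{large}
\end{align}
\end{theorem}

\noindent\textit{Remark.} For $p>2\alpha+1$, \cite[Theorem~1]{DT2} gives two bounds, with
the factors $T^2$ and $T^{(p+2\kappa)/(2\alpha+1)}$. Both are contained in \eqref{large},
since (a) and (c) force $2\kappa\le2\alpha+1$. The constants in \eqref{small} and
\eqref{large} are explicit; see Section~\ref{sechp}.

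\medskip

The second theorem removes the unknown quantity $I$ from such bounds. It needs no
assumption on solutions.

\begin{theorem}\label{combi}
Let $H$ act in $\ell^2(\Z)$ or $\ell^2(\Z_+)$. Fix $p,T>0$ and a set $A$, which may depend
on $T$, with $\mu(A)>0$. If $M_p(T)\ge g\,I(A_{2\e},\e)$ for some $g=g_p(T)>0$, then
$$
M_p(T)\ge\tfrac1{16}\,g^{\frac p{p+1}}\,\mu(A)^{\frac{1+2p}{p+1}} .
$$
\end{theorem}

Together, the two theorems give the bound of \cite{DT2} for the growth exponents.

\begin{theorem}\label{mome}
Let $H$ act in $\ell^2(\Z)$ or $\ell^2(\Z_+)$, and let {\rm (a)} and {\rm (b)} hold on a
set $A$ with $\mu(A)>0$. Then
$$
\beta^-(p)\ge\begin{cases}
\frac{p(p+2\kappa)}{(p+1)(\alpha+\kappa+1/2)}&\text{if }0<p\le2\alpha+1,\\[1mm]
\frac p{\alpha+1}&\text{if }p>2\alpha+1.\end{cases}
$$
\end{theorem}

\begin{proof}
We argue as in \cite{DT2}. Inserting \eqref{small} into Theorem~\ref{combi} gives the
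first case. At $p=2\alpha+1$ it reads $\beta^-(p)/p\ge1/(\alpha+1)$. Since
$\sum_n a(n,T)=1$, H\"older's inequality shows that $\beta^-(p)/p$ is non-decreasing, and
the second case follows.
\end{proof}

Let us describe how our proofs relate to the original ones, which are the only others
known to us. Perturbing from a real energy up to a length determined by $\e$ is the method
of Jitomirskaya and Last \cite{JL1}. The idea of carrying (b) over to the resolvent in
this way is due to Damanik and Tcheremchantsev. We keep both. In \cite{DT2} the error is
controlled by a Hilbert--Schmidt identity of Killip, Kiselev, and Last \cite{KKL}, which
brings in the infimum of $\|u\|_L$ over all boundary conditions. Real and imaginary parts
are then estimated separately, and the whole line gets a proof of its own. We compare the
resolvent with the one complex solution $v$ that has the same initial values, and we use
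$v$ \emph{itself} as a basis vector in the variation of parameters. The single number
$\|v\|_L$ then governs both the error and the gain, so none of these steps is needed.

Theorem~\ref{combi} is deduced in \cite{DT2} from Tcheremchantsev's bound for the moments
in terms of a double integral of $\mu$ \cite[Lemma~2.1]{T}, followed by a comparison of
that integral with $I$. We keep Guarneri's splitting into an inner and an outer region
\cite{G}, but we apply it to the \emph{imaginary part} of the resolvent. This operator is
positive, and $I$ comes directly out of the Cauchy--Schwarz inequality. The double
integral does not appear.

On the half-line, the lemma behind Theorem~\ref{hp} also gives a sharper form of
Theorem~\ref{mome}, without any use of Theorem~\ref{combi}. Denote the outside
probabilities by
$$
P(N,T)=\sum_{|n|>N}a(n,T).
$$

\begin{theorem}\label{half}
Let $H$ act in $\ell^2(\Z_+)$, and let {\rm (a)} and {\rm (b)} hold on a set $A$ with
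$\mu(A)>0$. Then there is $c>0$ such that, for all large $T$,
$$
P\bigl(cT^{\frac1{\alpha+1}},T\bigr)\ge\frac{\gamma^{3/2}}{432}\,\mu(A).
$$
In particular, $\beta^-(p)\ge p/(\alpha+1)$ for every $p>0$.
\end{theorem}

\noindent\textit{Remarks.} (i) Here $\kappa\le1/2$, by (c) and \eqref{ortho} below. The
difference between $p/(\alpha+1)$ and the first bound in Theorem~\ref{mome} is a positive
multiple of $(1/2-\kappa)(2\alpha+1-p)$. Hence Theorem~\ref{half} is strictly stronger
when $\kappa<1/2$ and $p<2\alpha+1$.\\[1mm]
(ii) Exploiting the growth of the Dirichlet solution goes back to Kiselev and Last
\cite{KL}. A bound of this kind can also be reached from \cite[Theorem~1.3]{KKL}; compare
the discussion after Theorem~1.4 there. We include it for the sake of its short proof.

\medskip

Theorem~\ref{hp} is proved in Section~\ref{sechp} and Theorem~\ref{combi} in
Section~\ref{seccombi}. This completes the proof of Theorems~1--3 of \cite{DT2}.
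Section~\ref{secout} is a supplement, devoted to Theorem~\ref{half}. We do not revisit the
verification of (a) and (b) for Sturmian potentials.

\section{Proof of Theorem~\ref{hp} For Half-Line and Whole-Line Operators}\label{sechp}

In this section we show that a solution at a complex energy close to $A$ inherits the
scaling law, and we apply this to the resolvent.

Put $G(n,z)=\langle(H-z)^{-1}\delta_1,\delta_n\rangle$. For $\Im z>0$,
$$
G(n,z)=i\int_0^\infty e^{itz}\langle e^{-itH}\delta_1,\delta_n\rangle\,dt,
$$
so Plancherel's theorem gives the familiar formula
\begin{equation}\label{pars}
a(n,T)=\frac\e\pi\int_\R|G(n,E+i\e)|^2\,dE .
\end{equation}
By a solution at $z$ we mean a complex solution of \eqref{eve} with $z$ in place of $E$.
The Wronskian of two solutions at the same energy is
$v_1(n)v_2(n+1)-v_1(n+1)v_2(n)$; it does not depend on $n$.

\begin{lemma}\label{tail}
Let $E\in A$, $|z-E|\le3/T$, and $L\ge L_0$. Suppose that some pair $v_1,v_2$ of solutions
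at $E$ has Wronskian $1$ and obeys
\begin{equation}\label{pair}
\|v_1\|_L\,\|v_2\|_L\le\frac{\sqrt\gamma}{24}\,T .
\end{equation}
If $u$ is a solution at $z$ and $v$ is the solution at $E$ with $v(0)=u(0)$ and
$v(1)=u(1)$, then
$$
\sum_{n>kL}|u(n)|^2\ge\frac\gamma9\,\|v\|_L^2 .
$$
\end{lemma}

\begin{proof}
By variation of parameters,
$$
u(n)-v(n)=(z-E)\sum_{1\le j<n}\bigl[v_1(j)v_2(n)-v_2(j)v_1(n)\bigr]u(j).
$$
Indeed, both sides vanish at $n=0,1$ and solve \eqref{eve} with $(z-E)u(n)$ added on the
right. For $n\le\lceil L\rceil$, only indices $j<L$ occur. Hence the Cauchy--Schwarz
inequality and \eqref{pair} give
$$
\|u-v\|_L\le\frac6T\,\|v_1\|_L\|v_2\|_L\|u\|_L
\le\frac{\sqrt\gamma}4\bigl(\|v\|_L+\|u-v\|_L\bigr).
$$
As $\gamma<1$, it follows that $\|u-v\|_L\le\frac13\sqrt\gamma\,\|v\|_L$.

Now regard sequences as step functions of $x$. By (b), the norm of $v$ in $L^2(kL,L)$ is
at least $\sqrt{\gamma/(1+\gamma)}\,\|v\|_L\ge\frac23\sqrt\gamma\,\|v\|_L$. By the
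triangle inequality, the norm of $u$ in this space is at least
$\frac13\sqrt\gamma\,\|v\|_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hp}]
Write $\sigma=2\alpha+1$ and $\tau=\gamma/(576\,C)$. Let $z=E'+i\e$ with $E'\in A_{2\e}$,
and pick $E\in A$ with $|z-E|\le3\e$. On either lattice, $G(\cdot,z)$ obeys the difference
equation at all sites $n\ge2$. It therefore agrees on $\Z_+$ with a solution at $z$. Write
this solution as $\rho u$ with $u$ normalized; then $\rho\ge|G(1,z)|\ge\Im F(z)$. Let $v$
be the solution at $E$ with the initial values of $u$.

The continuous function $L\mapsto L^\sigma\|v\|_L^2$ is unbounded. By (a), its value at
$L_0$ is at most $CL_0^{2\sigma}=\tau T_0^2$. So we can choose $L\ge L_0$ with
\begin{equation}\label{scale}
L^\sigma\|v\|_L^2=\tau T^2 .
\end{equation}
Take $v_1=v$, and let $v_2$ be the normalized solution at $E$ with
$v_2(0)=-\overline{v(1)}$ and $v_2(1)=\overline{v(0)}$. Their Wronskian is $1$, and
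\eqref{pair} follows from (a) for $v_2$ and \eqref{scale}. By Lemma~\ref{tail},
\begin{equation}\label{point}
\sum_{n\ge1}n^p|G(n,z)|^2\ge\frac{\gamma k^p}9\,(\Im F(z))^2\,L^p\|v\|_L^2 .
\end{equation}
For any $s>0$, \eqref{scale} gives
$$
L^p\|v\|_L^2=(\tau T^2)^\theta\bigl(L^{-s}\|v\|_L^2\bigr)^{1-\theta},
\qquad\theta=\frac{p+s}{\sigma+s}.
$$
If $p\le\sigma$, take $s=2\kappa$. Then $\theta\le1$, and the last factor is at least
$D^{2-2\theta}$ by (c). If $p>\sigma$, take $s=\sigma$. Then $\theta>1$, and the last
factor is at least $C^{1-\theta}$ by (a). Multiply \eqref{point} by $\e/\pi$, integrate
over $E'\in A_{2\e}$, and use \eqref{pars}. This yields \eqref{small} and \eqref{large},
with the constants $\frac{\gamma k^p}{9\pi}\tau^\theta D^{2-2\theta}$ and
$\frac{\gamma k^p}{9\pi}\tau^\theta C^{1-\theta}$, respectively.
\end{proof}

\section{Proof of Theorem~\ref{combi}}\label{seccombi}

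In this section we show that a wavepacket cannot stay in a small region unless $I$ is
large. Again the lattice may be $\Z$ or $\Z_+$.

\begin{lemma}\label{inout}
For every Borel set $A$ and all real $N\ge0$ and $T>0$,
$$
\mu(A)\le\sqrt{\pi(2N+1)\,I(A_{2\e},\e)}+\pi P(N,T).
$$
\end{lemma}

\begin{proof}
For $E\in\R$, consider
$$
Q=\Im(H-E-i\e)^{-1}=\e\bigl((H-E)^2+\e^2\bigr)^{-1},\qquad
q_{mn}=\langle Q\delta_m,\delta_n\rangle .
$$
Since $H$ is real, $q_{1n}=\Im G(n,E+i\e)$. In particular, $q_{11}=\Im F(E+i\e)$. By the
spectral theorem, $\int_\R q_{nn}\,dE=\pi$ for every $n$, and
\begin{align*}
\e\int_{A_{2\e}}\sum_nq_{1n}^2\,dE
&=\int_\R\int_{A_{2\e}}\frac{\e^3\,dE}{((x-E)^2+\e^2)^2}\,d\mu(x)\\
&\ge\mu(A)\int_{-1}^1\frac{ds}{(1+s^2)^2}\ge\mu(A).
\end{align*}
By \eqref{pars}, the terms with $|n|>N$ contribute at most $\pi P(N,T)$ to the left-hand
side. For the other terms we use $0\le Q\le1/\e$. It gives both
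$\e\sum_nq_{1n}^2=\e\langle Q^2\delta_1,\delta_1\rangle\le q_{11}$ and
$q_{1n}^2\le q_{11}q_{nn}$. Thus
$$
\e\sum_{|n|\le N}q_{1n}^2\le\min\Bigl\{q_{11},\ \e q_{11}\sum_{|n|\le N}q_{nn}\Bigr\}
\le\sqrt\e\,q_{11}\Bigl(\sum_{|n|\le N}q_{nn}\Bigr)^{1/2}.
$$
By the Cauchy--Schwarz inequality, the integral of the right-hand side over $A_{2\e}$ is
at most $\sqrt{\pi(2N+1)\,I(A_{2\e},\e)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{combi}]
Write $M=M_p(T)$, which we may assume to be finite, and $I=I(A_{2\e},\e)$. We have
$P(0,T)\le M$ and, by \eqref{pars}, $I(\R,\e)\le\pi a(1,T)\le\pi M$. So Lemma~\ref{inout}
for the set $\R$ and $N=0$ gives $1\le\pi\sqrt M+\pi M$, whence $M\ge1/16$.

Now apply the lemma to $A$ with $N=(16M/\mu(A))^{1/p}\ge1$. Since $2N+1\le3N$ and
$P(N,T)\le N^{-p}M=\mu(A)/16$, we find
$$
\mu(A)^2\le\frac{3\pi}{(1-\pi/16)^2}\,NI\le16NI\le16NM/g .
$$
Raising this to the power $p$ and inserting the value of $N$ gives
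$g^p\mu(A)^{1+2p}\le(16M)^{p+1}$, as claimed.
\end{proof}

\section{Outside Probabilities For Half-Line Operators}\label{secout}

In this section we use Lemma~\ref{tail} with two other choices of the pair $v_1,v_2$. The
second choice plays the role of \cite[Proposition~2.4]{KKL}.

Let $u_0$ and $u_1$ be the solutions at $E$ whose values at the sites $0,1$ are $(0,1)$
and $(-1,0)$, respectively. Their Wronskian is $1$. The function $u_0(n,E)$ is a polynomial
in $E$, and $u_0(n,H)\delta_1=\delta_n$ by induction on $n$. Therefore,
\begin{equation}\label{ortho}
\int_\R\|u_0(\cdot,E)\|_R^2\,d\mu(E)=R\quad\text{for every }R>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{half}]
With $\tau=\gamma/(576\,C)$ as before, define $R$ by $R^{2\alpha+2}=\tau\mu(A)T^2/2$. Let
$T$ be so large that $R\ge L_0$. By \eqref{ortho}, the set
$$
B=\{E\in A:\|u_0(\cdot,E)\|_R^2\le2R/\mu(A)\}
$$
has $\mu(B)\ge\mu(A)/2$. For $E\in B$, condition (a) for $u_1$ shows that the pair
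$u_0,u_1$ obeys \eqref{pair} with $L=R$.

Let $z=E'+i\e$ with $E'\in B_{2\e}$, and pick $E\in B$ with $|z-E|\le3\e$. On $\Z_+$,
$G(\cdot,z)$ is the solution at $z$ with initial values $(-1,F(z))$. Let $v$ be the
solution at $E$ with these initial values, and put $y=\Im F(z)>0$ and
$m=\sqrt\gamma\,yT/12$.

If $\|v\|_R^2\ge m$, apply Lemma~\ref{tail} with $L=R$ and the pair $u_0,u_1$. Otherwise,
choose $L>R$ with $\|v\|_L^2=m$, and apply it with the pair $v,\ \overline v/(2iy)$. This
pair has Wronskian $1$, and the product of its norms is $m/(2y)=\sqrt\gamma\,T/24$. In both
cases,
$$
\e\sum_{n>kR}|G(n,z)|^2\ge\frac{\e\gamma m}9=\frac{\gamma^{3/2}}{108}\,\Im F(z).
$$
Finally,
$$
\int_{B_{2\e}}\Im F(E'+i\e)\,dE'\ge\mu(B)\int_{-1}^1\frac{ds}{1+s^2}\ge\frac\pi4\,\mu(A),
$$
so \eqref{pars} gives $P(kR,T)\ge\gamma^{3/2}\mu(A)/432$. Since $kR$ is a constant multiple
of $T^{1/(\alpha+1)}$ and $M_p(T)\ge(kR)^pP(kR,T)$, both assertions follow.
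\end{proof}

\end{document}
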